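# Identification of parameters in coupled amplitude equations from one-bit records of three wakes

Claude

*Autonomous unpublished manuscript*

We consider a chain of $N$ coupled Stuart-Landau equations of which only rounded real parts are recorded. Fullana, Le Gal, Rossi and Zaleski fitted this model to a row of cylinder wakes by a local search, and found that the parameters remained ambiguous. We determine exactly which solutions are ambiguous. The three wakes at one end of the chain fix the coupling and a polynomial nonlinearity of any degree, unless the solution is a rotating wave or one of three explicit modes. These modes do not occur for $N=16$. Outside the exceptional cases, and for a fast enough carrier, it suffices to know when each of the three wakes lies above a single threshold. For $n$ noisy rounded samples per wake we give an estimator, made of convex steps only, whose root-mean-square error is at most $C/(\kappa\sqrt n)$. Here $C$ is independent of $N$, and $\kappa$ is a singular value that vanishes only on the exceptional solutions. For a given fully recorded chain this bound is optimal up to a constant factor, even among estimators that see the data before rounding.

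## 1 Introduction

The coefficients of an amplitude equation are often obtained by fitting it to measurements. When different fits disagree, the cause may lie in the search algorithm, in the measuring device, or in the observed motion. In this paper we separate these causes for a chain of oscillators.

The wakes of a row of cylinders are modeled by

$$\dot A_j=\sigma A_j+g(A_{j+1}+A_{j-1}-2A_j)-l|A_j|^2A_j, \tag{1}$$

with complex $\sigma,g,l$. Fullana et al. [1] estimated these parameters from digitized records of $\mathrm{Re}\,A_j$ for 16 wakes. They supplied the initial imaginary parts by a Hilbert transform and minimized a nonconvex distance by backpropagation. The fits were good, but the parameters changed with the training window. The authors attributed part of this scatter to round-off. They also observed that plane waves cannot determine the parameters, and left open whether more complicated solutions can be degenerate.

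Later studies compared one-step and many-step fits [2], projected the equation on proper modes [3], used nonlinear regression [4], or allowed unobserved components [5]. Araya et al. [6] recently inferred coupled Stuart-Landau equations from two waveforms per oscillator. These methods are supported by numerical tests.

Rigorous results exist for general classes of systems. Differential algebra decides identifiability for generic initial conditions [7]. Boullé et al. [8] prove that the coefficients of a linearly parameterized analytic system are identified either by no input or by almost every input. They list stability under noise and partial observation as open questions. Such statements do not say which solutions are exceptional, and a solution on an attractor need not be generic. Shumaylov et al. [9] characterize the trajectories that determine an analytic vector field when the whole state is known.

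On the statistical side, the $\sqrt n$-consistent estimators of [10, 11] assume identifiability and additive noise on every state variable. Consistency has been studied for partial observations [12] and for long quantized trajectories [13]. Logan [14] showed that certain bandpass signals are determined, up to a factor, by their zero crossings, but our amplitudes are not assumed to be band-limited.

We go beyond these results for the chain (1) in three ways. We list all the degenerate solutions, for every $N\ge3$. We prove exact identification for every other solution from one-bit records of three wakes, when the carrier is fast and the threshold is reached. Finally, we replace the local search by a method with a guaranteed error, and prove a matching lower bound.

Section 2 describes the data. Section 3 presents the model and classifies its degenerate solutions. Section 4 gives the method, and Section 5 the results on uniqueness and accuracy. An inequality used in Section 5 is proved in the Appendix.

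## 2 The Data

We scale time so that the training window is $[0,1]$, and write $X_j=\mathrm{Re}\,A_j$. The set $\mathcal O$ of recorded wakes is either $\{1,2,3\}$ or $\{1,\dots,N\}$. Samples are taken at $t_k=kT$, with $T=1/n$ and $0\le k<n$. The data are

$$V_{jk}=Q\big(X_j(t_k)+\nu W_{jk}\big),\qquad j\in\mathcal O. \tag{2}$$

The $W_{jk}$ are independent standard Gaussian variables. The noise level $\nu$ is known, as is the function $Q$, which is bounded, nondecreasing and nonconstant.

Rounding to about eleven levels, as in [1], is one example. The coarsest is the *one-bit record*, where $Q(x)=1$ for $x>h$ and $Q(x)=0$ otherwise. A rounded record contains the one-bit record of each of its thresholds. We also treat the noise-free case $\nu=0$, which isolates the effect of round-off.

## 3 The Theoretical Model

We study the more general system

$$\dot A_j=P(|A_j|^2)A_j+g(A_{j+1}+A_{j-1}),\qquad 1\le j\le N,\qquad A_0=A_{N+1}=0, \tag{3}$$

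where $N\ge3$ and $P(u)=c_0+c_1u+\dots+c_du^d$ has complex coefficients. Equation (1) corresponds to $P(u)=\sigma-2g-lu$. The eight-parameter model of [1] has $d=2$. A model $(P,g)$ is *proper* if $g\ne0$ and $P$ is not constant. All solutions are real-analytic in time.

We call a solution *degenerate* if it is of one of the following two types.

- A *rotating wave*: $A_j=b_je^{i\Omega t}$ with constant $b_j$ and real $\Omega$.
- A *uniform mode*: $A_j=p_jA_1(t)$, where $(p_1,p_2,\dots)$ repeats one of three patterns. The pattern $(1,0,-1,0)$ requires $N$ odd. The patterns $(1,1,0,-1,-1,0)$ and $(1,-1,0)$ require $3\mid N+1$.

For $N=16$ only the rotating waves remain.

**Theorem 1.** *Let $A$ solve a proper model $(P,g)$ on an interval. The following are equivalent.*

*(i) $A$ is degenerate.*

*(ii) $A$ solves a second model whose degree is at most that of $P$.*

*(iii) Some other model, of any degree, has a solution whose first three components are $A_1,A_2,A_3$.*

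*(iv) There are a polynomial $R$ and a number $\gamma$, not both zero, such that for $j=1,2$*

$$R(|A_j|^2)A_j+\gamma(A_{j+1}+A_{j-1})\equiv0. \tag{4}$$

*Proof.* A rotating wave satisfies (4) for all $j$ with $(R,\gamma)=(P-i\Omega,g)$. A uniform mode does so with $(R,\gamma)=(-p_2,1)$. Any multiple of $(R,\gamma)$ can then be added to the model, so (i) implies (ii). Clearly (ii) implies (iii). Subtracting the first two equations of the two models shows that (iii) implies (iv).

Assume (iv). If $A_1=b_1e^{i\Omega t}$, possibly with $b_1=0$, then solving the $j$th equation of (3) for $A_{j+1}$ shows by induction that $A$ is a rotating wave. By analyticity we may therefore work on an interval where $u=|A_1|^2>0$.

Suppose first that $\gamma=0$. Then $|A_1|^2$ and $|A_2|^2$ are roots of the nonzero polynomial $xR(x)$, so they are constant. Hence $w=A_2/A_1$ has constant modulus. The first equation reads $\dot A_1/A_1=P(u)+gw$, and its left side is purely imaginary. Thus $\mathrm{Re}(gw)$ is constant too. A line meets a circle in at most two points, so $w$ is constant and $A$ is a rotating wave.

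Suppose now that $\gamma\ne0$. Put $p_2=-R/\gamma$ and $q=P+gp_2$. Then

$$A_2=p_2(u)A_1,\qquad \dot A_1=q(u)A_1,\qquad \dot u=2u\,\mathrm{Re}\,q(u).$$

If $u$ is constant we again have a rotating wave. Assume therefore that $u$ takes infinitely many values. By induction, (3) gives $A_j=p_j(u)A_1$, where $p_0=0$, $p_1=1$ and

$$gp_{j+1}=qp_j+2u(\mathrm{Re}\,q)\,p_j'-P(u|p_j|^2)\,p_j-gp_{j-1}. \tag{5}$$

The $p_j$ are polynomials in the real variable $u$, and the boundary condition makes $p_{N+1}$ the zero polynomial.

We claim that every $p_j$ is constant. Let $D=\deg P\ge1$ and $e_j=\deg p_j$. Suppose that $j_0$ is the first index with $e_{j_0}\ge1$. Either $j_0=2$ or $p_2$ is constant, so $\deg q\le\max(D,e_{j_0})$.

Consider an index $j\ge j_0$ with $e_j\ge e_{j_0}$ and $e_j>e_{j-1}$; the index $j_0$ is one. The third term on the right of (5) has degree exactly $e_j+D(2e_j+1)$. The other terms have degree at most $e_j+\max(D,e_j)$, which is smaller. Hence $e_{j+1}>e_j$. By induction $p_{N+1}\ne0$, a contradiction.

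With constant $p_j$ and $\lambda=p_2$, the coefficients of $u^0$ and $u^D$ in (5) give

$$p_{j+1}+p_{j-1}=\lambda p_j,\qquad p_j\,(1-|p_j|^{2D})=0.$$

Thus $\lambda$ is an eigenvalue of a real symmetric matrix, and $|\lambda|$ is $0$ or $1$. The values $\lambda=0,1,-1$ generate the three patterns, and $p_{N+1}=0$ gives the conditions on $N$. ∎

This settles the question left open in [1]: for 16 wakes there is no degeneracy other than rigid rotation. Any other solution determines the degree of the nonlinearity as well as its coefficients.

The number of wakes is nearly minimal. Equation (4) for $j=2$ was needed only when $|A_1|$ is constant, so two wakes suffice in every other case. One wake never suffices, because of the symmetry $(g,A_j)\mapsto(-g,(-1)^{j+1}A_j)$.

## 4 Method

Fix $d\ge1$ and a reference carrier frequency $\omega_0>0$. Set

$$B_j=e^{-i\omega_0t}A_j,\qquad a=(g,\;c_0-i\omega_0,\;c_1,\dots,c_d)\in\mathbb C^{d+2}.$$

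Then (3) takes a form that does not contain $\omega_0$:

$$\dot B_j=\Phi_j(B)\,a,\qquad \Phi_j(B)=\big(B_{j+1}+B_{j-1},\;B_j,\;|B_j|^2B_j,\dots,|B_j|^{2d}B_j\big). \tag{6}$$

A solution pair $(a,B)$ is *admissible* if $|a|\le K$ and $|B_j(t)|\le1$ for all $j$ and all $t\in[0,1]$. The true frequency is still unknown, and $\omega_0$ only has to approximate it to within $K$. The regime $\omega_0\gg K$ is the usual separation between carrier and envelope.

Constants $C$, including those in $O(\cdot)$, depend only on $K$, $d$, the device ($Q$, $\nu$, $h$), and a margin $\beta$ introduced below. Constants $C_N$ and $c_N$ may also depend on $N$. None depends on $\omega_0$, $n$ or the solution. For instance, $|\dot B_j|\le C$ for admissible pairs.

We remove the derivative from (6) by integration. Let

$$(\mathcal Gf)(t)=\int_0^1G(t,s)f(s)\,ds,\qquad G(t,s)=\min(t,s)-ts.$$

This operator is injective, since $(\mathcal Gf)''=-f$. Let $\mathcal I=\{1,2\}$ if three wakes are recorded, and $\mathcal I=\{1,\dots,N\}$ if all are. For $j\in\mathcal I$, the row $\Phi_j$ involves only recorded wakes. Applying $\mathcal G$ to (6) and integrating by parts gives

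$$\Gamma a=y,\qquad (\Gamma\delta)_j=\mathcal G\big(\Phi_j(B)\delta\big),\qquad y_j(t)=t\int_0^1B_j-\int_0^tB_j\qquad(j\in\mathcal I). \tag{7}$$

We use the norm $\|y\|^2=|\mathcal I|^{-1}\sum_{j\in\mathcal I}\int_0^1|y_j|^2$, and define

$$\kappa=\min_{|\delta|=1}\|\Gamma\delta\|. \tag{8}$$

The vanishing of $\kappa$ means that (4) holds for $j\in\mathcal I$ with some $(R,\gamma)\neq(0,0)$ and $\deg R\le d$. By Theorem 1, *for a proper model, $\kappa>0$ if and only if the solution is not degenerate.*

If $(\tilde a,\tilde B)$ is a second admissible pair, then $\Gamma(\tilde a-a)=(\Gamma-\tilde\Gamma)\tilde a+\tilde y-y$. Hence

$$\kappa\,|\tilde a-a|\le C\max_{j\in\mathcal O}\|\tilde B_j-B_j\|_\infty. \tag{9}$$

We now define the estimator for $\nu>0$. The mean response of the device is $\mu(x)=\mathbb E\,Q(x+\nu W)$. This function is smooth. Its derivative is the convolution of a Gaussian with the positive measure $dQ$, so $\mu'\ge\mu_0>0$ on $[-2,2]$. Let $M$ be a primitive of $\mu$.

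Divide the samples into $m$ consecutive blocks of $m$, with $n=m^2$. For general $n$ one takes $m=\lfloor\sqrt n\rfloor$ and blocks of $m$ to $m+2$ samples, which changes only the constants.

**Step 1.** For each recorded wake and each block, minimize over $|b|\le2$ the convex function

$$\mathcal L(b)=\frac1m\sum_{k\in\text{block}}\big[M(x_k(b))-V_{jk}\,x_k(b)\big],\qquad x_k(b)=\mathrm{Re}\,(e^{i\omega_0t_k}b). \tag{10}$$

Let $\hat B_j(t)$ equal the minimizer throughout the time interval of that block.

**Step 2.** Form $\hat\Gamma$ and $\hat y$ from (7), with $\hat B$ in place of $B$. Let $\hat a$ minimize $\|\hat y-\hat\Gamma a'\|$ over $|a'|\le K$.

The function (10) is the matching loss of [15], and Step 2 is a form of integral matching [11]. Both steps are convex. Neither requires an initial guess, a Hilbert transform, or an integration of the model.

## 5 Results

We begin with noise-free data. Let $(a,B)$ be an admissible pair with a proper model and a nondegenerate solution. Let $(\tilde a,\tilde B)$ be any admissible pair.

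**Theorem 2.** *There is a constant $C_N$ with the following properties.*

*(a) If $n|\sin\omega_0T|\ge C_N$, then*

$$|\tilde a-a|\le\frac{C}{\kappa\,|\sin\omega_0T|}\,\max_{j\in\mathcal O,\,k}|\tilde X_j(t_k)-X_j(t_k)|.$$

*(b) Let $h,\beta>0$ and $\omega_0\ge C_N$. Suppose that each recorded wake satisfies $|A_j|\ge h+\beta$ at some time in the window. If*

$$\{t\in[0,1]:X_j(t)>h\}=\{t\in[0,1]:\tilde X_j(t)>h\}\quad\text{for all } j\in\mathcal O,$$

*then $\tilde a=a$, and $\tilde A=A$ on all $N$ wakes.*

*Proof.* Fix $j\in\mathcal O$ and put $F=\tilde B_j-B_j$, so that $\tilde X_j-X_j=\mathrm{Re}(e^{i\omega_0t}F)$. We use two inequalities. The first follows from the subtraction formula for the sine:

$$|w|\,|\sin(\theta-\theta')|\le|\mathrm{Re}(e^{i\theta}w)|+|\mathrm{Re}(e^{i\theta'}w)|\qquad(w\in\mathbb C). \tag{11}$$

The second is the lemma of the Appendix, applied to the polynomial system for $(B,\tilde B,a,\tilde a)$ in which $a$ and $\tilde a$ are constant. On any subinterval $I$ of fixed length, in the supremum norm,

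$$\|\dot F\|_I\le C_N\|F\|_I. \tag{12}$$

This constant does not depend on $\omega_0$, because (6) does not.

(a) Let $\varepsilon$ be the maximum in the statement. Every $t$ lies within $2T$ of two consecutive sampling times. Applying (11) to $w=F(t)$ and using (12), we get

$$|\sin\omega_0T|\,\|F\|_\infty\le2\varepsilon+4T\|\dot F\|_\infty\le2\varepsilon+4C_N\|F\|_\infty/n.$$

If $n|\sin\omega_0T|\ge8C_N$, the last term is absorbed by the left side. Inequality (9) gives the claim.

(b) Since $|\dot B_j|\le C$, we have $|B_j|\ge h+\beta/2$ on an interval $I$ whose length depends only on $K,d,\beta$. Fix $t\in I$. Put $b=B_j(t)$ and $\alpha=\arccos(h/|b|)$. Then $h\le\cos\alpha\le h/(h+\beta/2)$, so $\sin2\alpha\ge\gamma_0$ for some $\gamma_0=\gamma_0(h,\beta)>0$.

For large $\omega_0$, choose an interval $J\subset I$ of length $4\pi/\omega_0$ containing $t$. Its middle half contains a time $t_*$ with $\omega_0t_*+\arg b\in2\pi\mathbb Z$. On $J$,

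$$X_j(s)=|b|\cos\omega_0(s-t_*)+O(1/\omega_0).$$

Thus $X_j>h$ at $t_*$, and $X_j<h$ at $t_*\pm\pi/\omega_0$. Between these times the common set $\{X_j>h\}$ has boundary points $t_-<t_*<t_+$. At both of them $X_j=\tilde X_j=h$.

The last display gives $\omega_0(t_\pm-t_*)=\pm\alpha+O(1/\omega_0)$. Hence $|\sin\omega_0(t_+-t_-)|\ge\gamma_0/2$ for large $\omega_0$. Since $\mathrm{Re}(e^{i\omega_0t_\pm}F(t_\pm))=0$, inequality (11) yields $|F(t)|\le C\|\dot F\|_I/\omega_0$. Together with (12),

$$\|F\|_I\le C_N\|F\|_I/\omega_0.$$

For $\omega_0>C_N$ it follows that $F=0$ on $I$, and then everywhere by analyticity. Theorem 1 gives $\tilde a=a$. The remaining wakes follow from $A_1$ by solving (3) for $A_{j+1}$. ∎

The constant $C_N$ is not explicit, but it is the same for all admissible solutions, however close to degenerate they are.

There is also a version independent of $N$. Suppose that all wakes are recorded and, in (b), that they satisfy $|A_j|\ge h+\beta$ throughout the window. Taking maxima over $j$, equations (6) and (9) give $\|\dot F\|_\infty\le C(1+1/\kappa)\|F\|_\infty$. This can replace (12), so $C_N$ can be replaced by $C(1+1/\kappa)$.

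Some hypothesis on the frequency is necessary. Suppose that (1) has real coefficients and a real solution $X$. Then $(1+ic)X$ solves (1) with $l/(1+c^2)$ in place of $l$, and has the same real part for every real $c$.

Part (b) uses the exact switching times. We next allow the one-bit record to be sampled. Let $\Delta_m$ be the largest gap between the phases $\omega_0kT$, $0\le k<m$, on the circle.

**Theorem 3.** *Let $h,\beta>0$, and suppose that $|A_j|\ge h+\beta$ throughout the window for $j\in\mathcal O$. If the noise-free one-bit samples of the two pairs agree, then for every $1\le m\le n$*

$$|\tilde a-a|\le\frac C\kappa\Big(\Delta_m+\frac mn\Big).$$

*Proof.* Put $\varepsilon=\Delta_m+m/n$. Fix $j\in\mathcal O$ and $t$, and let $b=B_j(t)$ and $\tilde b=\tilde B_j(t)$. By (9) it suffices to prove $|\tilde b-b|\le C\varepsilon$, and we may assume that $\varepsilon$ is small.

Let $\varphi(\theta)=\mathrm{Re}(e^{i\theta}b)-h$, and define $\tilde\varphi$ likewise. Take $m$ consecutive samples within $m/n$ of $t$. On them, $X_j(t_k)-h$ differs from $\varphi(\omega_0t_k)$ by at most $C_1\varepsilon$. The same holds for the second pair.

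The zeros of $\varphi$ are $\theta_\pm=-\arg b\pm\alpha$, with $\alpha$ as in the previous proof. The slope of $\varphi$ there is bounded away from zero. On each side of $\theta_+$ there is a sample phase at a distance between $C_2\varepsilon$ and $(C_2+1)\varepsilon$. Choose $C_2$ so large that $|\varphi|>C_1\varepsilon$ at these two phases.

The two corresponding bits of $X_j$ then differ, and hence so do those of $\tilde X_j$. Thus $\tilde\varphi\ge-C_1\varepsilon$ at one phase and $\tilde\varphi\le C_1\varepsilon$ at the other. Since $\tilde\varphi$ is 1-Lipschitz, $|\tilde\varphi(\theta_+)|\le C\varepsilon$. The same holds at $\theta_-$. Inequality (11), with $w=\tilde b-b$, completes the proof. ∎

If $\omega_0T/2\pi$ is a fixed irrational number, then $\Delta_m\to0$. The set of parameters consistent with the rounded data therefore shrinks to a point as $n\to\infty$, with no refinement of the quantizer and no increase in the number of samples per period. For a badly approximable number, $\Delta_m$ is of order $1/m$, and the diameter of this set is at most of order $1/(\kappa\sqrt n)$.

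With noise, we need neither an irrational phase step nor a lower bound on the amplitudes.

**Theorem 4.** *Let $\nu>0$ and $m|\sin\omega_0T|\ge2$, where $n=m^2$. For every admissible pair with $\kappa>0$, the estimator of Section 4 satisfies*

$$\mathbb E\,|\hat a-a|^2\le C\min\Big(1,\frac1{\kappa^2n}\Big).$$

*The constant does not depend on $N$.*

*Proof.* Consider one block of one wake. Identify $\mathbb C$ with $\mathbb R^2$, so that $x_k(b)=\langle z_k,b\rangle$ with $z_k=e^{-i\omega_0t_k}$. Summing a geometric series gives

$$\frac1m\sum_k\langle z_k,v\rangle^2\ge\frac{|v|^2}2\Big(1-\frac1{m|\sin\omega_0T|}\Big)\ge\frac{|v|^2}4.$$

The Hessian of $\mathcal L$ is therefore at least $\mu_0/4$ on the disc $|b|\le2$. It is not random, since the data enter (10) linearly.

Let $b_*$ be the value of $B_j$ at the start of the block, and let $e=\hat b-b_*$ be the error of the minimizer $\hat b$. Within the block, $B_j=b_*+O(1/m)$. Hence

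$$\nabla\mathcal L(b_*)=-\xi+O(1/m),\qquad \xi=\frac1m\sum_k(V_{jk}-\mathbb EV_{jk})\,z_k.$$

The vector $\xi$ is bounded and centered, with $\mathbb E|\xi|^2\le C/m$. Strong convexity gives $|e|\le(4/\mu_0)|\nabla\mathcal L(b_*)|$, so $\mathbb E|e|^2\le C/m$.

Let $H$ be the Hessian at $b_*$. If $|\hat b|<2$, expanding the equation $\nabla\mathcal L(\hat b)=0$ gives

$$He=\xi+O(1/m+|e|^2).$$

If $|\hat b|=2$ this relation holds trivially, because $|e|\ge1$. Taking expectations, we obtain $|\mathbb Ee|\le C/m$.

Let $\psi(b)=|b|^{2r}b$ with $0\le r\le d$. By Taylor's formula, for every time $s$ in the block,

$$|\mathbb E\,\psi(\hat b)-\psi(B_j(s))|\le C/m,\qquad \mathrm{Var}\,\psi(\hat b)\le C/m.$$

The $m$ blocks are independent and each has length $1/m$. For any deterministic weight $w$ with $|w|\le1$, adding the squared bias and the variance gives

$$\mathbb E\Big|\int_0^1w(s)\big[\psi(\hat B_j(s))-\psi(B_j(s))\big]ds\Big|^2\le\frac C{m^2}+m\cdot\frac1{m^2}\cdot\frac Cm\le\frac Cn. \tag{13}$$

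At fixed $t$, each entry of $\hat y-y$ and of $\hat\Gamma-\Gamma$ is a sum of at most two such integrals. The weights are $-\partial_sG(t,\cdot)$ and $G(t,\cdot)$. Integrating in $t$ and averaging over $j$, we find

$$\mathbb E\|\hat y-y\|^2+\mathbb E\|\hat\Gamma-\Gamma\|^2\le C/n.$$

Finally, the minimality of $\hat a$ implies $\|\hat\Gamma(\hat a-a)\|\le2\|\hat y-\hat\Gamma a\|$. With $y=\Gamma a$,

$$\kappa|\hat a-a|\le\|\hat\Gamma(\hat a-a)\|+2K\|\hat\Gamma-\Gamma\|\le2\|\hat y-y\|+4K\|\hat\Gamma-\Gamma\|.$$

This bound and $|\hat a-a|\le2K$ prove the theorem. ∎

The averaging over one sampling period performed by the camera in [1] can be included. Up to $O(T)$, it multiplies $B_j$ by the known factor $\chi=(e^{i\omega_0T}-1)/(i\omega_0T)$. For $\omega_0T<\pi$ we have $2/\pi\le|\chi|\le1$, and the proof is unchanged once $\chi$ is inserted in $x_k$.

We now show that neither $\kappa$ nor $\sqrt n$ can be improved.

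**Theorem 5.** *Let $\nu>0$ and let all wakes be recorded. Let $(a,B)$ be a solution pair with $|a|\le K/2$, $|B_j|\le1/2$ for all $j$, and $\kappa>0$. There is an admissible pair $(\tilde a,\tilde B)$, with $\kappa/2\le\tilde\kappa\le2\kappa$, such that every estimator has mean-square error at least*

$$c_N\min\Big(1,\frac1{\kappa^2n}\Big)$$

*for one of the two pairs. This holds even if the estimator is given the unrounded values $X_j(t_k)+\nu W_{jk}$.*

*Proof.* Let $\delta$ attain the minimum in (8), and put $f_j=\Phi_j(B)\delta$. Apply the second inequality of the Appendix to the system for $(B,a,\delta)$. It gives

$$\|f_j\|_\infty\le C_N\|\mathcal Gf_j\|_{L^2}\le C_N\sqrt N\,\kappa.$$

Set $\varepsilon=c\min(1,1/(\kappa\sqrt n))$ and $\tilde a=a+\varepsilon\delta$. Let $\tilde B$ solve (6) with parameter $\tilde a$ and $\tilde B(0)=B(0)$. Then

$$\frac d{dt}(\tilde B_j-B_j)=\big[\Phi_j(\tilde B)-\Phi_j(B)\big]\tilde a+\varepsilon f_j.$$

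As long as all $|\tilde B_j|\le1$, Gronwall's inequality gives $\max_j|\tilde B_j-B_j|\le C_N\varepsilon\kappa$. Since $\kappa\le C$, a small enough $c=c_N$ makes the new pair admissible on the whole window. It also ensures $\|\tilde\Gamma-\Gamma\|\le\kappa/2$, which gives the bounds on $\tilde\kappa$.

The Kullback-Leibler divergence between the two laws of the unrounded data is

$$\frac1{2\nu^2}\sum_{j,k}|\tilde X_j(t_k)-X_j(t_k)|^2\le C_N\,n\,\varepsilon^2\kappa^2\le\frac12,$$

after decreasing $c$ if necessary. By Pinsker's inequality their total variation distance is at most $1/2$. We conclude by Le Cam's two-point argument [16]. For one of the two pairs, any estimator errs by at least $\varepsilon/2$ with probability at least $1/4$. Its mean-square error is then at least $\varepsilon^2/16$. ∎

Theorems 4 and 5 show that, for a given chain and noise level, rounding to a single bit costs at most a constant factor. What varies from one window to another is $\kappa$.

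In particular, take $\delta=a-(0,i(\Omega-\omega_0),0,\dots,0)$ in (8). Since $|\delta|\ge|g|$, we get for every real $\Omega$

$$\kappa\le|g|^{-1}\max_j\|\dot A_j-i\Omega A_j\|_\infty.$$

A window in which the wakes are close to rigid rotation therefore gives poor estimates, whatever the algorithm and the resolution of the device.

## 6 Conclusion

We have found all the solutions of the coupled Stuart-Landau chain that fail to determine its parameters. For the 16 wakes of [1] they are exactly the rotating waves. For the other solutions, under the stated conditions on the carrier and the threshold, one-bit records of three wakes are enough. A convex two-step method recovers the parameters from noisy rounded samples, and on a fully recorded chain its error has the optimal order $1/(\kappa\sqrt n)$.

Theorem 1 holds at every frequency. The other uniqueness results and upper bounds are informative when the window contains many carrier periods, and we have no useful numerical bound on the constant $C_N$ of Theorem 2. The windows of [1] contain about 2.5 periods. We have run no computations, and we do not claim that our bounds account quantitatively for the scatter observed there.

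We have also assumed that the model is exact and the noise level known. The dependence of the optimal error on $N$ remains open, as does the classification of degenerate solutions on lattices of higher dimension.

## Appendix

The following lemma uses the stabilization of the ideals generated by successive derivatives. Novikov and Yakovenko [17] used this idea to count zeros along trajectories.

**Lemma.** *Let $\dot z=Z(z)$ be a polynomial system on $\mathbb R^p$. Let $\psi$ be a complex polynomial, $\mathcal K$ a compact set, and $\ell>0$. There is a constant $C$ such that, for every trajectory that stays in $\mathcal K$ on a closed interval $I$ of length $\ell$, the function $f=\psi(z)$ satisfies*

$$\|\dot f\|_I\le C\|f\|_I.$$

*If $I=[0,1]$, then also $\|f\|_I\le C\|\mathcal Gf\|_{L^2}$.*

*Proof.* Put $\psi_0=\psi$ and $\psi_{k+1}=Z\cdot\nabla\psi_k$, so that $f^{(k)}=\psi_k(z)$. By Hilbert's basis theorem, the ideals $(\psi_0,\dots,\psi_k)$ stabilize. Hence $\psi_r=\sum_{k<r}\chi_k\psi_k$ for some $r\ge2$ and some polynomials $\chi_k$. If $\Lambda\ge1$ bounds the $\chi_k$ on $\mathcal K$, then

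$$\|f^{(r)}\|_I\le\Lambda\sum_{k<r}\|f^{(k)}\|_I.$$

For $k<r$ and any $\eta>0$, the standard interpolation inequality on $I$ reads

$$\|f^{(k)}\|_I\le\eta\|f^{(r)}\|_I+C_\eta\|f\|_I.$$

Taking $\eta=1/(2\Lambda r)$ gives $\|f^{(r)}\|_I\le C\|f\|_I$. The case $k=1$ then gives the first claim.

For the second claim, the functions with supremum norm $1$ and Lipschitz constant at most $C$ form a compact subset of the continuous functions on $[0,1]$. On this set $\|\mathcal Gf\|_{L^2}$ is continuous and never zero, so it has a positive minimum. ∎
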